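# Effective Divisors on Spaces of Rational Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the effective cone of the Kontsevich space $\bar M_{0,0}(\mathbf P^r,d)$ asymptotically whenever $r/\log d\to\infty$, and we find one of its facets exactly for all $2\le r\le d$.

## 1. Background

Let $M=\bar M_{0,0}(\mathbf P^r,d)$ be the space of genus zero stable maps of degree $d$, with $r\ge2$. Write $H$ for the divisor of maps meeting a fixed linear space of codimension two, $T$ for the divisor of maps tangent to a fixed hyperplane, and $\Delta_k$ for the boundary divisors. Coskun, Harris and Starr [4] proved that for $r\ge d$ the effective cone of $M$ is spanned by the $\Delta_k$ and $2H-T$. The last class comes from the maps whose image fails to span a $\mathbf P^d$.

For $r<d$ there is no such divisor, and the problem of finding the cone was left open. To our knowledge, it has been solved only in a few cases of small degree. See [1][2][4], and [5][6] for other targets. Composing with the $m$-th Veronese embedding can restore the degeneracy divisor. Its class is then proportional to $2H-\theta T$ with $\theta=2/(m+1)\le 2/3$.

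In this paper we show that the cone of [4] remains asymptotically correct until $r$ drops to the order of $\log d$. Let $C(\theta)$ be the simplicial cone spanned by $2H-\theta T$ and the $\Delta_k$. For $2\le r\le d$ and $d\ge3$ we prove
$$
C(\theta_-)\subset\overline{\rm Eff}(M)\subset C(\theta_+),
$$
where
$$
\theta_-=1-\sqrt{1-\tbinom d2^{-1/(r-1)}}\ \ge\ 1-\sqrt{\frac{2\log d}{r-1}},
\qquad
\theta_+=1-\frac{d-r}{r(d-1)}. \tag{1.1}
$$
Both numbers tend to $1$ when $r/\log d\to\infty$.

We also prove two exact results. For all $2\le r\le d$, the inequality
$$
b_1\le \frac{d-\lceil d/r\rceil}{d+\lceil d/r\rceil}\,a
$$
on classes $aH-\sum b_k\Delta_k$ defines a facet of the effective cone. When $r$ divides $d$, we find the whole effective cone of the Hu–Lin–Shao compactification [8] of the space of parametrized maps.

These results fall short of an exact description of $\overline{\rm Eff}(M)$ for $r<d$. In particular, for fixed $r$ we do not decide whether some $\theta>0$ makes $2H-\theta T$ effective for all $d$.

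The proofs take place on the linear space of tuples of binary forms. The comparison of stable maps with this linear model goes back to [7][11], and its invariant-theoretic form is studied in [10]. The divisors behind $\theta_-$ come from a dimension count on hyperplane sections. The bound $\theta_+$ comes from partial fractions and a polynomial form of the theorem of Keel and McKernan [9] on $\bar M_{0,d}/S_d$. The exact results use Sylvester minors, which also occur in [3] and are related to the divisors of unbalanced bundles in [5].

## 2. Effective Divisors

We work over $\mathbf C$, with $2\le r\le d$ and $d\ge3$.

The first subsection constructs divisors, and the second proves the opposite bound. The third contains the exact results. The last proves a formula for divisor classes which is used throughout.

1. We regard $M$ as a smooth stack. For $1\le k\le d/2$, the general point of the irreducible divisor $\Delta_k$ has two components, of degrees $k$ and $d-k$. By [12], $H$ and the $\Delta_k$ form a basis of ${\rm Pic}(M)\otimes\mathbf Q$, and
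$$
T=\frac{d-1}dH+\sum_k\frac{k(d-k)}d\Delta_k .
$$
Hence, for $0\le\theta\le1$, the class $aH-\sum b_k\Delta_k$ lies in $C(\theta)$ if and only if
$$
a\ge0,\qquad b_k\le\frac{\theta\,k(d-k)}{2d-\theta(d-1)}\,a\quad\text{for all }k. \tag{2.1}
$$

2. Let $V_d$ be the space of binary forms of degree $d$, and put $W=V_d^{\,r+1}$. In an affine coordinate $z$, a point of $W$ is written
$$
f=(f_0,\dots,f_r),\qquad f_i=\sum_{j=0}^d a_{ij}z^j .
$$
For $1\le k\le d$, let $Z_k\subset W$ be the locus of tuples with a common factor of degree $k$. It is irreducible of codimension $rk$.

3. An *invariant* means a nonzero homogeneous $SL_2$-invariant polynomial $P$ on $W$. We denote its degree by $N$. The complement of the boundary in $M$ is the quotient of $\mathbf P(W)\setminus\mathbf P(Z_1)$ by $PGL_2$. So $P$ defines a divisor there, whose closure in $M$ we call $D_P$. Since $SL_2$ has no nontrivial characters, every effective divisor without boundary components is some $D_P$.

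4. Fix $k\le d/2$, and let $f^t$ be the tuple with coefficients $t^{\max(k-j,0)}a_{ij}$. Let $v_k(P)$ be the order of $P(f^t)$ at $t=0$, for general $f$. Thus $v_k$ is the monomial valuation giving $a_{ij}$ the weight $\max(k-j,0)$.

5. For general $f$, the polynomial $f_i^t$ has
$$
k\text{ roots }\ t\xi+O(t^2),\qquad d-k\text{ roots }\ \eta+O(t). \tag{2.2}
$$
Here $\xi$ runs over the roots of $\sum_{j\le k}a_{ij}z^j$, and $\eta$ over those of $\sum_{j\ge k}a_{ij}z^{j-k}$. These numbers are nonzero and pairwise distinct, also as $i$ varies.

6. Lemma 2.9 below says that
$$
[D_P]=aH-\sum_kb_k\Delta_k,\qquad a=\frac N{2d},\qquad b_k=v_k(P)-ak^2. \tag{2.3}
$$
The effective cone is therefore governed by the ratios $v_k(P)/N$.

### 2.1. Counting sections

Let $w_1,\dots,w_d$ be variable vectors in $\mathbf C^r$. Let $J_{ll'}$ be the ideal generated by the $2\times2$ minors of the matrix $(w_l,w_{l'})$.

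**Lemma 2.1.** *Let $0<\theta<\theta_-$ be rational. There are positive integers $m$ and $\mu=\theta m$, with $\mu$ even, and a nonzero symmetric polynomial $\Phi(w_1,\dots,w_d)$, homogeneous of degree $m$ in each $w_l$, which lies in $J_{ll'}^\mu$ for all $l\ne l'$.*

Proof: Put $U=(\mathbf C^r)^*$ and $h(n)=\dim{\rm Sym}^nU=\binom{n+r-1}{r-1}$. Take $m$ large, with $\mu=\theta m$ an integer. By Pieri's rule,
$$
{\rm Sym}^mU\otimes{\rm Sym}^mU=\bigoplus_{s=0}^m S_{(2m-s,s)}U .
$$
Regard this as a space of polynomials in two vectors $\alpha,\beta\in\mathbf C^r$. The summand with index $s$ is generated under $GL_r$ by the highest weight vector
$$
(\alpha_1\beta_2-\alpha_2\beta_1)^s(\alpha_1\beta_1)^{m-s}.
$$
The ideal of minors is $GL_r$-stable, so this summand lies in its $s$-th power. By Pieri's rule again, the sum of the summands with $s<\mu$ is isomorphic to ${\rm Sym}^{2m-\mu+1}U\otimes{\rm Sym}^{\mu-1}U$.

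Now let $A=({\rm Sym}^mU)^{\otimes d}$. For each pair $l\ne l'$ we get
$$
\frac{{\rm codim}_A(A\cap J_{ll'}^\mu)}{\dim A}\le\frac{h(2m-\mu+1)\,h(\mu-1)}{h(m)^2}.
$$
As $m\to\infty$, the right side tends to $(1-(1-\theta)^2)^{r-1}$. This is less than $\binom d2^{-1}$ because $\theta<\theta_-$. So for large $m$ the codimensions of these $\binom d2$ subspaces add up to less than $\dim A$, and the subspaces have a common nonzero element.

Take the product of the $d!$ translates of this element under permutations of the $w_l$. The product is symmetric, and both $m$ and $\mu$ are multiplied by the even number $d!$. $\Box$

**Theorem 2.2.** *For every rational $0<\theta<\theta_-$, the class $2H-\theta T$ is $\mathbf Q$-effective.*

Proof: Take $\Phi,m,\mu$ from Lemma 2.1. For $p,q\in\mathbf C^2$ write $[p,q]=\det(p,q)$. Given $p_1,\dots,p_d\in\mathbf C^2$ and forms $f_1,\dots,f_r\in V_d$, put
$$
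f_0=\prod_l[\,\cdot\,,p_l],\qquad w_l=(f_1(p_l),\dots,f_r(p_l)).
$$
The minors of $(w_l,w_{l'})$ vanish when $p_l$ and $p_{l'}$ are proportional. They are therefore divisible by the irreducible polynomial $[p_l,p_{l'}]$. It follows that
$$
P=\frac{\Phi(w_1,\dots,w_d)}{\prod_{l<l'}[p_l,p_{l'}]^\mu}
$$
is a polynomial in the $p_l$ and the coefficients of $f_1,\dots,f_r$. It is nonzero, since for pairwise independent $p_l$ the vectors $w_l$ can be prescribed arbitrarily by interpolation.

The polynomial $P$ is symmetric in the $p_l$, and homogeneous of degree $e=dm-\mu(d-1)$ in each. By the fundamental theorem on symmetric functions, it is a polynomial of degree $e$ in the coefficients of $f_0$. It has total degree $dm$ in $f_1,\dots,f_r$, and its definition is $SL_2$-invariant. So $P$ is an invariant of degree
$$
N=2dm-\mu(d-1).
$$

We next estimate $v_k(P)$. In terms of the roots $x_l$ of $f_0$,
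$$
P(f)=\pm\, a_{0d}^{\,e}\,\frac{\Phi(w_1,\dots,w_d)}{\prod_{l<l'}(x_l-x_{l'})^\mu},
\qquad w_l=(f_1(x_l),\dots,f_r(x_l)).
$$
Apply this to $f^t$. By (2.2), the denominator has order exactly $\mu\binom k2$. At each of the $k$ roots with $x_l=O(t)$ we have $w_l=O(t^k)$, and the other $w_l$ are bounded. Hence
$$
v_k(P)\ge mk^2-\frac\mu2k(k-1).
$$
Formula (2.3) now gives
$$
a=m-\frac\mu2\cdot\frac{d-1}d,\qquad b_k\ge\frac\mu2\cdot\frac{k(d-k)}d .
$$
Thus $mH-\frac\mu2T$ is the sum of $[D_P]$ and a nonnegative combination of the $\Delta_k$. $\Box$

### 2.2. Partial fractions

For a nonzero polynomial $S(x_1,\dots,x_d)$ and a subset $I\subset\{1,\dots,d\}$, let $o_I(S)$ be the least degree of a monomial of $S$ in the variables $x_l$, $l\in I$. Note that $o_I$ is additive on products.

**Lemma 2.3.** *(cf. [9]) Let $S\ne0$ be homogeneous of degree $\sigma$, and invariant under simultaneous translation of the $x_l$. Then the average of $o_I(S)$ over all $I$ with $|I|=k$ is at most*
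$$
\frac{k(k-1)}{d(d-1)}\,\sigma .
$$

Proof: Replacing $S$ by the product of its translates under permutations, we may assume that $S$ is symmetric. Write $o_k$ for the common value of $o_I(S)$ with $|I|=k$. Then $o_d=\sigma$.

For $1\le k<d$, let $S'$ be the part of $S$ of degree $o_{k+1}$ in $x_1,\dots,x_{k+1}$. In the equation $\sum_l\partial_lS=0$, take the part of degree $o_{k+1}-1$ in these variables. We get
$$
(\partial_1+\dots+\partial_{k+1})S'=0 .
$$
Each monomial of $S'$ has degree at least $o_k$ in any $k$ of these variables. So it has degree at most $p=o_{k+1}-o_k$ in each one of them.

The polynomials of degree at most $p$ in each of $k+1$ variables form the $sl_2$-module $V_p^{\otimes(k+1)}$. The sum of the derivatives is its lowering operator, whose kernel lies in the nonpositive weights, that is, in degrees at most $p(k+1)/2$. Therefore $o_{k+1}\le p(k+1)/2$, or
$$
(k+1)\,o_k\le(k-1)\,o_{k+1}.
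$$
This shows that $o_1=0$, and that $o_k/k(k-1)$ is nondecreasing for $2\le k\le d$. $\Box$

We now describe a substitution which will be used twice. Let $\nu$ be either $v_k$ or the multiplicity along $Z_k$. Let $P\neq0$ be homogeneous of degree $N>0$ on $W$.

To bound $\nu(P)/N$ from above, we may assume that $P$ is homogeneous of degree $N/(r+1)$ in each $f_i$. Indeed, $\nu$ is a valuation unchanged by rescaling or permuting the $f_i$. The multihomogeneous components of $P$ lie in the span of its rescalings, so each has valuation at least $\nu(P)$. Replace $P$ by the product of the $r+1$ cyclic translates of a nonzero component. This does not decrease $\nu(P)/N$, and it takes invariants to invariants.

Under this assumption, substitute
$$
f_0=\prod_{l=1}^d(z-x_l),\qquad
f_i=f_0\cdot\Big(\gamma_i+\sum_{l=1}^d\frac{u_{il}}{z-x_l}\Big),\quad 1\le i\le r. \tag{2.4}
$$
The $a_{ij}$ become polynomials in $(x,\gamma,u)$, and a general tuple with $f_0$ monic has this form. So $P$ becomes a nonzero polynomial $\tilde P(x,\gamma,u)$.

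Fix a monomial in $(\gamma,u)$ whose coefficient $S(x)$ in $\tilde P$ is nonzero. Let $n_l$ be its degree in $u_{1l},\dots,u_{rl}$. Since $\tilde P$ is homogeneous of degree $rN/(r+1)$ in $(\gamma,u)$, we have
$$
n:=\sum_ln_l\le\frac{rN}{r+1}. \tag{2.5}
$$

**Theorem 2.4.** *Every effective class $aH-\sum b_k\Delta_k$ on $M$ satisfies $a\ge0$ and*
$$
b_k\le\frac{r-1}{r+1}\cdot\frac{k(d-k)}{d-1}\,a\qquad\text{for all }k.
$$

Proof: The boundary classes satisfy these inequalities. So it suffices to treat $D_P$, for an invariant $P$ of positive degree. By (2.3) we need an upper bound for $v_k(P)/N$, and we may use the reduction and notation above.

Translating $z$ amounts to translating all the $x_l$, with $\gamma$ and $u$ fixed. Hence $S$ is translation invariant.

Invariance under the diagonal torus of $SL_2$ says that $P$ has weight $Nd/2$ when $a_{ij}$ has weight $d-j$. In (2.4), $a_{ij}$ is homogeneous of degree $d-j$ in $(x,u)$. Hence $S$ is homogeneous of degree $Nd/2-n$.

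Let $|I|=k$, and multiply $x_l$ and $u_{il}$ by $t$ for all $l\in I$. Each summand of each $f_i$ in (2.4) becomes a multiple of a form of degree $k$ in $(z,t)$. So $a_{ij}$ becomes divisible by $t^{\max(k-j,0)}$, and $\tilde P$ becomes divisible by $t^{v_k(P)}$. Therefore
$$
v_k(P)\le o_I(S)+\sum_{l\in I}n_l .
$$
Average over $I$, and apply Lemma 2.3 and (2.5):
$$
\begin{aligned}
v_k(P)&\le\frac{k(k-1)}{d(d-1)}\Big(\frac{Nd}2-n\Big)+\frac kd\,n\\
&=\frac{k(k-1)}{2(d-1)}N+\frac{k(d-k)}{d(d-1)}\,n\\
&\le\frac N{2d}\Big(k^2+\frac{r-1}{r+1}\cdot\frac{k(d-k)}{d-1}\Big).
\end{aligned}
$$
By (2.3), this is the required inequality. $\Box$

**Corollary 2.5.** *With $\theta_\pm$ as in (1.1), we have*
$$
C(\theta_-)\subset\overline{\rm Eff}(M)\subset C(\theta_+).
$$
*In particular, let $\beta_k$ be the supremum of $b_k/a$ over effective classes with $a>0$. Then for all $k$,*
$$
1-2\sqrt{\frac{2\log d}{r-1}}\ \le\ \frac{d+1}{k(d-k)}\,\beta_k\ \le\ 1 .
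$$

Proof: The first inclusion follows from Theorem 2.2. For $\theta=\theta_+$, the inequalities (2.1) are those of Theorem 2.4, which gives the second.

Write $\theta_-=1-\epsilon$. The bound $\epsilon^2\le2\log d/(r-1)$ stated in (1.1) follows from $1-e^{-y}\le y$. The last assertion now follows from (2.1), from $\theta_+\le1$, and from
$$
\frac{(d+1)\,\theta_-}{2d-\theta_-(d-1)}\ge\frac{1-\epsilon}{1+\epsilon}\ge1-2\epsilon.\qquad\Box
$$

If we only assume $d\le e^{\lambda r}$ for a constant $\lambda$, then (1.1) gives $\theta_-\ge\frac12e^{-4\lambda}$. So in this larger range the corollary still determines all the $\beta_k$ up to a factor depending only on $\lambda$.

**Corollary 2.6.** *If $r\le d-8$, then $-K_M$ is not pseudoeffective.*

Proof: By [13], $-K_M=aH-\sum b_k\Delta_k$ with
$$
a=\frac{(r+1)(d+1)}{2d},\qquad b_k=\frac{(r+1)k(d-k)}{2d}-2 .
$$
For this class, the inequality of Theorem 2.4 reads $k(d-k)(d-r)\le2d(d-1)$. It fails for $k=\lfloor d/2\rfloor$, since then $k(d-k)\ge(d^2-1)/4$. $\Box$

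### 2.3. Syzygies

Put $c=\lceil d/r\rceil$ and $q=rc-d$, so that $0\le q<r$. Let $c_1=\dots=c_q=c-1$ and $c_{q+1}=\dots=c_r=c$. These are positive integers with sum $d$.

We recall that for general $f$ there is an exact sequence on $\mathbf P^1$ (cf. [14])
$$
0\to\bigoplus_{i=1}^r\mathcal O(-c_i)\xrightarrow{\ A\ }\mathcal O^{r+1}\xrightarrow{\ f\ }\mathcal O(d)\to0. \tag{2.6}
$$
To see this, take $f_0=1$ and $f_i=z^{c_1+\dots+c_i}$. In homogeneous coordinates, the relations $z_1^{c_i}f_{i-1}-z_0^{c_i}f_i=0$ are independent at every point. So (2.6) holds for this tuple, and having a balanced kernel is an open condition.

In (2.6), $f$ is a constant multiple of the vector of signed maximal minors of $A$. Taking minors therefore maps the space of matrices with column degrees $c_1,\dots,c_r$ dominantly to $W$.

We will also use the Sylvester map
$$
\sigma_f:V_{c-1}^{\,r+1}\to V_{d+c-1},\qquad (g_i)\mapsto\sum g_if_i .
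$$
Twisting (2.6) by $\mathcal O(c-1)$, we see that $\sigma_f$ is surjective for general $f$, with kernel spanned by the first $q$ columns of $A$. For $f\in Z_k$, its image consists of multiples of the common factor, and so has codimension at least $k$.

**Theorem 2.7.** *Every effective class $aH-\sum b_k\Delta_k$ on $M$ satisfies*
$$
(d+c)\,b_1\le(d-c)\,a .
$$
*Equality holds for some effective divisor with $a>0$, and it defines a facet of the effective cone.*

Proof: The boundary classes satisfy the inequality. For $D_P$, formula (2.3) turns it into
$$
(d+c)\,v_1(P)\le N. \tag{2.7}
$$
By the definition of $v_1$, the polynomial $P$ has multiplicity at least $v_1(P)$ at every tuple vanishing at $z=0$. By invariance, the same holds at every point of $Z_1$.

Let $B$ consist of the first $r-1$ columns of a general matrix $A$. For $u\in V_c^{\,r+1}$, let $f(u)$ be the vector of signed maximal minors of $(B,u)$. It is linear in $u$. By dominance, $P(f(u))$ is a nonzero polynomial of degree $N$ in $u$.

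The cokernel $F$ of $B$ is a globally generated bundle of rank two and degree $d-c$. Thus
$$
F(c)=\mathcal O(\alpha)\oplus\mathcal O(\beta),\qquad\alpha,\beta\ge1,\qquad\alpha+\beta=d+c .
$$
The map $V_c^{\,r+1}\to H^0(F(c))$ is surjective, because $H^1(\mathcal O(c-c_i))=0$. If the image of $u$ has a zero on $\mathbf P^1$, then $f(u)\in Z_1$.

The sections of $F(c)$ having a zero form the resultant hypersurface, which is irreducible of degree $\alpha+\beta$. So $P(f(u))$ has multiplicity at least $v_1(P)$ along an irreducible hypersurface of degree $d+c$. This proves (2.7).

We now construct an invariant giving equality. If $q=0$, then $\sigma_f$ is square and $P=\det\sigma_f$ will do.

Suppose $q>0$. The maximal minors of $\sigma_f$ are polynomials of degree $d+c$ vanishing on $Z_1$. They form an $SL_2$-equivariant map to $\wedge^q(V_{c-1}^{\,r+1})$, whose value at a general $f$ spans $\wedge^q\ker\sigma_f$. Compose it with the multiplication map
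$$
\wedge^q(\mathbf C^{r+1}\otimes V_{c-1})\to\wedge^q\mathbf C^{r+1}\otimes V_e,\qquad e=q(c-1)>0 .
$$
We obtain a tuple of binary forms of degree $e$ depending on $f$. For general $f$ these forms have no common zero, since the first $q$ columns of $A$ are independent at every point.

Let $P$ be the resultant of two general constant linear combinations of these forms. Then $P$ is an invariant of degree $2e(d+c)$, and it lies in the $2e$-th power of the ideal of $Z_1$. Hence $v_1(P)\ge2e$, and equality holds in (2.7).

Finally, $[D_P]$ and the $\Delta_k$ with $k\ge2$ span the hyperplane of equality. So this hyperplane cuts out a facet. $\Box$

*Example 1.* For $r=2$ and $d=3$, the effective cone is spanned by $\Delta_1$ and $5H-\Delta_1$.

*Example 2.* For $r=2$ and every even $d\ge 4$, the facet is $3b_1=a$.

The same tools give a complete answer for another compactification. Let $Y$ be obtained from $\mathbf P(W)$ by blowing up $\mathbf P(Z_d)$, and then the proper transforms of $\mathbf P(Z_{d-1}),\dots,\mathbf P(Z_1)$ in turn. By [8], the successive centers are smooth, and $Y$ is a smooth compactification of the space of degree $d$ maps $\mathbf P^1\to\mathbf P^r$. Its Picard group has a basis consisting of the hyperplane class $L$ and the prime exceptional divisors $E_k$ over the $\mathbf P(Z_k)$.

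**Theorem 2.8.** *If $r$ divides $d$, the effective cone of $Y$ is the simplicial cone spanned by $E_1,\dots,E_d$ and*
$$
(d+c)L-\sum_{k=1}^dkE_k .
$$

Proof: The proper transform of a hypersurface $P=0$ of degree $N$ has class $NL-\sum\nu_k(P)E_k$, where $\nu_k$ is the multiplicity along $Z_k$. The polynomial $\det\sigma_f$ has degree $d+c$. It has $\nu_k\ge k$, because $\sigma_f$ has corank at least $k$ on $Z_k$. So the displayed class is effective.

It remains to show that $\nu_k(P)\le kN/(d+c)$ for every $P$. We use the reduction preceding (2.4). If $|I|=k$ and $u_{il}=0$ for all $i$ and all $l\in I$, then the tuple (2.4) lies in $Z_k$. Thus $\tilde P$ has multiplicity at least $\nu_k(P)$ along this coordinate subspace, and $\nu_k(P)\le\sum_{l\in I}n_l$. Averaging over $I$ and using (2.5), we get
$$
\nu_k(P)\le\frac kd\cdot\frac{rN}{r+1}=\frac{kN}{d+c}.\qquad\Box
$$

### 2.4. The boundary lemma

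We finish by proving (2.3). The argument uses only items 1–5 above.

**Lemma 2.9.** *For every invariant $P$ of degree $N$,*
$$
[D_P]=\frac N{2d}H-\sum_k\Big(v_k(P)-\frac{Nk^2}{2d}\Big)\Delta_k .
$$

Proof: Let $R$ be the resultant of $f_0$ and $f_1$. It is an irreducible invariant of degree $2d$, and it vanishes on the maps meeting a coordinate subspace of codimension two. A general map in any $\Delta_k$ misses this subspace, so $[D_R]=H$.

Up to sign, $R$ is $(a_{0d}a_{1d})^d$ times the product of the differences between the roots of $f_0$ and those of $f_1$. For $f^t$, (2.2) shows that $k^2$ of these differences have order one in $t$, and that the rest have order zero. Hence $v_k(R)=k^2$.

The quotient $\phi=P^{2d}/R^N$ is a rational function on $M$, with divisor
$$
2d\,D_P-N\,D_R+\sum_k{\rm ord}_{\Delta_k}(\phi)\,\Delta_k .
$$
So it suffices to prove
$$
{\rm ord}_{\Delta_k}(\phi)=2d\,v_k(P)-Nk^2. \tag{2.8}
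$$

Let $\mathcal C\subset\mathbf P^1\times\mathbf P^1\times\mathbf A^1$ be the closure of the surface $zy=t$. It is a family of genus zero curves over the $t$-line, and its central fiber is the union of the lines $z=0$ and $y=0$. On $\mathcal C$, consider the $r+1$ sections of $\mathcal O(d-k,k)$ given by
$$
g_i=\sum_{j<k}a_{ij}y^{k-j}+a_{ik}+\sum_{j>k}a_{ij}z^{j-k}.
$$
For general $f$ they have no common zero on the central fiber. So they define a family of stable maps near $t=0$. For $t\ne0$ we have $g_i=z^{-k}f_i^t(z)$, and the map is $f^t$.

At $t=0$ the map has degree $k$ on the line $z=0$, and degree $d-k$ on the line $y=0$. Every map from two lines meeting at a node, with these degrees, arises in this way. For general $f$, the central fiber is therefore a general point of $\Delta_k$. In particular, it lies on no other boundary divisor, and on neither $D_P$ nor $D_R$.

The node is smoothed by the equation $zy=t$, so a local equation of $\Delta_k$ pulls back to $t$ times a unit. It follows that ${\rm ord}_{\Delta_k}(\phi)$ is the order of $\phi(f^t)$ at $t=0$. This order is $2d\,v_k(P)-N\,v_k(R)$, which proves (2.8). $\Box$
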